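\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\oV}{\overline{V}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Rigidity of symmetric frameworks with fixed vertices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
La Porta and Schulze used sparsity counts on gain graphs to characterise the infinitesimally rigid plane frameworks that are generic subject to a reflection, a half-turn or a three-fold rotation, where the symmetry may fix vertices. We give a short proof which treats the three groups together and uses only linear algebra. It needs no inductive construction, and it assumes neither the Geiringer--Laman theorem nor the case of free actions. The main step is an identity which turns a motion of a minimally dependent edge set into a second dependence on that set. The same argument gives the generic rank of every block of the rigidity matrix that contains a trivial motion, for rotation groups of any order.
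\end{abstract}

\section{Introduction}

By the theorem of Pollaczek-Geiringer \cite{PG} and Laman \cite{Laman}, the infinitesimal rigidity of a generic bar-joint framework in the plane can be decided by counting edges in subgraphs. Many structures of practical interest are symmetric, and hence not generic. For these one looks for counts on a quotient graph whose edges are labelled by group elements, called a gain graph.

In the \emph{forced} version of this problem, only motions that keep the symmetry are considered. It was solved for reflections and rotations by Malestein and Theran \cite{MT} and by Jord\'an, Kaszanitzky and Tanigawa \cite{JKT}. In the \emph{incidental} version all motions are considered. The rigidity matrix then splits into one block for each irreducible representation \cite{KG,Sch}, and the rank of every block is needed. Schulze and Tanigawa \cite{ST} found these ranks for the reflection group $\cC_s$ and the rotation groups $\cC_2$ and $\cC_3$, assuming that the action on the vertices is free. La Porta and Schulze \cite{LS} removed this assumption. Their proof is a Henneberg-type induction. It uses six graph operations, a long case analysis of the subgraphs that can obstruct their inverses, and a separate final argument for each group.

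Some related theorems have proofs without inductive constructions. These use Dilworth truncation \cite{LY,Tan}, direction networks \cite{MT}, or Bernstein's theorem on Hadamard products of linear spaces \cite{Ber}, which was given a short proof by Antolini, Dewar and Tanigawa \cite{ADT}. The rigidity results in those papers concern frameworks with no symmetry or with forced symmetry.

Here we prove the characterisations of La Porta and Schulze directly. The idea is easiest to see without symmetry. Take a minimally dependent set of bars in a generic framework, with self-stress $\omega$. An infinitesimal motion turns each bar $e$ with some angular velocity $h_e$, and genericity forces $(h_e\omega_e)$ to be a self-stress as well. The self-stress is unique up to scale, so all bars turn at the same rate. The set is therefore rigid, and so it has too many bars. In the symmetric setting we replace $h_e$ by the component of the motion of $e$ that has the same symmetry type as the block under study. This is possible whenever the block contains a non-zero trivial motion, as every block does for $\cC_s$, $\cC_2$ and $\cC_3$.

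Sections~\ref{sec:rig}--\ref{sec:orbit} set up the standard tools in the form we need, and Section~\ref{sec:nec} proves necessity by the usual dimension count. Section~\ref{sec:circ} replaces the inductive construction. It combines a known perturbation argument (Lemma~\ref{lem:perturb}) with the identity \eqref{eq:key}, which appears to be new. In Section~\ref{sec:suff} we deduce the characterisations (Theorem~\ref{thm:main}). We also recover the partial result of \cite{LS} on rotations of higher order, with a correction when the order is even. Section~\ref{sec:further} describes the limits of the method. None of the proofs relies on a result from the cited papers.

\section{Infinitesimal rigidity of frameworks}\label{sec:rig}

A \emph{framework} $(\tilde G,p)$ consists of a finite simple graph $\tilde G=(\tilde V,\tilde E)$ and an injective map $p:\tilde V\to\R^2$. We call the elements of $\tilde V$ and $\tilde E$ \emph{joints} and \emph{bars}, and keep the words vertex and edge for quotient graphs. We assume that $|\tilde V|\geq2$. (In \cite{LS} the joints are assumed to span the plane affinely.)

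A \emph{field} is a map $\tilde V\to\CC^2$. We use the bilinear product $x\cdot y=x_1y_1+x_2y_2$ on $\CC^2$. For a bar $e=uv$ and fields $q,\nu$, put
\[
B_e(q,\nu)=(q_u-q_v)\cdot(\nu_u-\nu_v).
\]
The \emph{rigidity matrix} $R(\tilde G,p)$ represents the map $\nu\mapsto(B_e(p,\nu))_{e\in\tilde E}$. The fields in its kernel are the \emph{(infinitesimal) motions}.

Let $J$ be the matrix of the rotation by a right angle. Let $\cT$ be the $3$-dimensional space of maps $S:\R^2\to\CC^2$ of the form $S(z)=hJz+t$, with $h\in\CC$ and $t\in\CC^2$. We identify a vector $t\in\CC^2$ with the constant map, called a \emph{translation}. The unit rotations about the origin and about a joint $v$ are
\[
Q(z)=Jz\qquad\text{and}\qquad Q_v(z)=J(z-p_v).
\]
An element of $\cT$ is determined by its values at any two distinct points. Hence $S\mapsto S\circ p$ embeds $\cT$ in the space of motions. The motions obtained in this way are \emph{trivial}, and the framework is \emph{infinitesimally rigid} if it has no others. Since $R(\tilde G,p)$ is real, this agrees with the usual definition over $\R$.

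A single bar always moves rigidly. Indeed, suppose that $B_e(p,\mu)=0$, where $e=uv$. As $p_u\neq p_v$, there is a unique $h_e\in\CC$ with
\begin{equation}\label{eq:h}
\mu_u-\mu_v=h_eJ(p_u-p_v).
\end{equation}
The unique element of $\cT$ taking the values $\mu_u$ at $p_u$ and $\mu_v$ at $p_v$ is then
\begin{equation}\label{eq:S}
S_e=\mu_u+h_eQ_u=\mu_v+h_eQ_v.
\end{equation}

\section{Infinitesimal rigidity of symmetric frameworks}\label{sec:sym}

\subsection{Symmetric frameworks}

Throughout, $\Gamma\leq O(2)$ is either the group $\cC_s$ generated by a reflection or the group $\cC_k$ generated by the rotation through $2\pi/k$, where $k\geq2$. We fix an action of $\Gamma$ on $\tilde G$ by automorphisms. Let $P$ be the real vector space of maps $q:\tilde V\to\R^2$ such that $q_{\gamma v}=\gamma q_v$ for all $\gamma$ and $v$. A framework $(\tilde G,p)$ is \emph{$\Gamma$-symmetric} if $p\in P$. It is \emph{$\Gamma$-generic} if, in addition, $R(\tilde G,p)$ has the largest rank among all such frameworks.

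From now on $(\tilde G,p)$ is $\Gamma$-symmetric. Since $p$ is injective, $v$ and $p_v$ have the same stabiliser. So a joint on the mirror, or at the centre of rotation, is \emph{fixed} by all of $\Gamma$. Every other joint has trivial stabiliser and is called \emph{free}.

\subsection{Gain graphs}

The quotient multigraph $G=(V,E)$ has the orbits of joints as vertices and the orbits of bars as edges. Its sets of fixed and free vertices are denoted by $V_0$ and $\oV$. For $F\subseteq E$, we write $V(F)$, $V_0(F)$ and $\oV(F)$ for the vertices, fixed vertices and free vertices incident with $F$, and $\tilde F$ for the set of all bars whose orbits lie in $F$.

Choose a joint $x^\star$ in each vertex $x$, and orient the edges. An edge from a free vertex $x$ to a free vertex $y$ is the orbit of a bar $\{x^\star,\gamma y^\star\}$, and we give it the \emph{gain} $\gamma$. The resulting labelled graph $(G,\psi)$ is the \emph{gain graph} of $\tilde G$. Labels on edges at fixed vertices play no role. The gain of a walk through free vertices is the product of the gains of its edges, inverted for edges traversed backwards.

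Let $\Delta$ be a subgroup of $\Gamma$. We call $F\subseteq E$ \emph{$\Delta$-balanced} if every cycle in $F$ that avoids $V_0$ has its gain in $\Delta$. Loops and pairs of parallel edges count as cycles. Every edge set is $\Gamma$-balanced, and the $\{\id\}$-balanced sets are the \emph{balanced} sets of \cite{LS}.

The \emph{pieces} of $\tilde F$ are the classes of the equivalence relation on $\tilde F$ generated by sharing a free joint. The group permutes the pieces, and each free joint of $\tilde F$ belongs to exactly one piece.

\begin{lemma}\label{lem:pieces}
A set $F\subseteq E$ is $\Delta$-balanced if and only if $\Delta$ contains the stabiliser of every piece of $\tilde F$ that has a free joint.
\end{lemma}

\begin{proof}
Let $v$ be a free joint of a piece $K$. Then $\gamma K=K$ if and only if $\tilde F$ contains a walk from $v$ to $\gamma v$ through free joints. Such walks are exactly the lifts, starting at $v$, of the closed walks of gain $\gamma$ in $F$ that start at the orbit of $v$ and avoid $V_0$. As $\Gamma$ is abelian, the gain of a closed walk is a product of gains of cycles contained in it. The lemma follows.
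\end{proof}

\subsection{Symmetry types of motions}

The characters of $\Gamma$ are $\rho_0,\dots,\rho_{|\Gamma|-1}$, where $\rho_j$ sends the generator named above to $e^{2\pi ij/|\Gamma|}$. The group acts on fields and on $\cT$ by
\[
(\gamma*\nu)_v=\gamma\nu_{\gamma^{-1}v},\qquad(\gamma*S)(z)=\gamma S(\gamma^{-1}z).
\]
For a character $\rho$, let $X_\rho$ be the space of fields with $\gamma*\nu=\rho(\gamma)\nu$ for all $\gamma\in\Gamma$, that is,
\begin{equation}\label{eq:sym}
\nu_{\gamma v}=\overline{\rho(\gamma)}\,\gamma\nu_v .
\end{equation}
These fields are called \emph{$\rho$-symmetric}. Similarly, for a subgroup $\Delta$, put
\[
\cT_\rho(\Delta)=\{S\in\cT:\delta*S=\rho(\delta)S\text{ for all }\delta\in\Delta\},\qquad\cT_\rho=\cT_\rho(\Gamma).
\]
The space of fields is the direct sum of the $X_\rho$, and $\cT$ is the direct sum of the $\cT_\rho$. The space of motions is invariant, and the embedding of $\cT$ in it is equivariant. So the framework is infinitesimally rigid if and only if, for each $\rho$, its space of $\rho$-symmetric motions has dimension $\dim\cT_\rho$.

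The space $\cT$ has a basis of eigenvectors with the following characters.
\begin{itemize}
\item For $\cC_s$, the rotation $Q$ has character $\rho_1$. The translations along and perpendicular to the mirror have characters $\rho_0$ and $\rho_1$, respectively.
\item For $\cC_k$, the rotation $Q$ has character $\rho_0$. The translations $(1,-i)^T$ and $(1,i)^T$ have characters $\rho_1$ and $\rho_{k-1}$, respectively.
\end{itemize}

Now fix $\rho$. Let $l_\Delta=\dim\cT_\rho(\Delta)$, and let $m_\Delta$ be the dimension of the space of translations in $\cT_\rho(\Delta)$. For $\Delta=\{\id\}$ we have $(m_\Delta,l_\Delta)=(2,3)$. We write $m=m_\Gamma$ and $l=l_\Gamma$. The cases with $l\geq1$ are as follows.
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
\Gamma&\cC_s&\cC_s&\cC_k\ (k\geq2)&\cC_2&\cC_k\ (k\geq3)\\
\rho&\rho_0&\rho_1&\rho_0&\rho_1&\rho_1,\ \rho_{k-1}\\ \hline
(m,l)&(1,1)&(1,2)&(0,1)&(2,2)&(1,1)
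\end{array}
\end{equation}
By \eqref{eq:sym}, a field in $X_\rho$ is specified by an arbitrary vector at one joint of each free orbit, and a translation in $\cT_\rho$ at each fixed joint. Thus $\dim X_\rho=2|\oV|+m|V_0|$.

Let $\Pi:\cT\to\cT_\rho$ be the projection along the other summands. It satisfies $\Pi(\gamma*S)=\rho(\gamma)\Pi(S)$.

\begin{lemma}\label{lem:free}
If $l\geq1$, then $\Pi(Q_v)\neq0$ for every free joint $v$.
\end{lemma}

\begin{proof}
Expand $Q_v=Q-Jp_v$ in the basis above. The coefficient of $Q$ is $1$. For $\cC_s$, the point $p_v$ is off the mirror, so $Jp_v$ has a non-zero component along the mirror. For $\cC_k$, the vector $Jp_v$ is real and non-zero, so the coefficients of $(1,-i)^T$ and $(1,i)^T$ are both non-zero. Hence every character that occurs in $\cT$ occurs in $Q_v$.
\end{proof}

\subsection{Gain sparsity}

The counts of La Porta and Schulze \cite{LS} are the following.

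\begin{definition}\label{def:gain}
A gain graph is \emph{$(2,m,3,l)$-gain-sparse} if every non-empty set $F$ of its edges satisfies $|F|\leq2|\oV(F)|+m|V_0(F)|-l$, and also $|F|\leq2|V(F)|-3$ when $F$ is balanced. It is \emph{$(2,m,3,l)$-gain-tight} if, moreover, it has exactly $2|\oV|+m|V_0|-l$ edges.
\end{definition}

The two inequalities are instances of one count, which lets us treat them together. Counts that depend on a subgroup in this way are familiar from \cite{JKT,ST,LS}.

\begin{definition}\label{def:sparse}
An edge set is \emph{$\rho$-sparse} if, for every subgroup $\Delta\leq\Gamma$, each of its non-empty $\Delta$-balanced subsets $F$ satisfies
\begin{equation}\label{eq:count}
|F|\leq2|\oV(F)|+m_\Delta|V_0(F)|-l_\Delta .
\end{equation}
\end{definition}

If $\Gamma$ is $\cC_s$, $\cC_2$ or $\cC_3$, then its only subgroups are $\Gamma$ and $\{\id\}$. For these groups, $\rho$-sparsity is therefore the same as $(2,m,3,l)$-gain-sparsity.

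\section{Orbit matrices}\label{sec:orbit}

For $q\in P$ and $\nu\in X_\rho$, equation \eqref{eq:sym} gives $B_{\gamma e}(q,\nu)=\overline{\rho(\gamma)}B_e(q,\nu)$. So all bars in an orbit impose the same constraint on $X_\rho$. We represent each edge by one of its bars and, for $F\subseteq E$, define
\[
O_\rho(F,q):X_\rho\to\CC^F,\qquad\nu\mapsto(B_e(q,\nu))_{e\in F}.
\]
This is a coordinate-free form of the orbit matrices of \cite{SW,ST,LS}. We keep a row for every edge, even if it is identically zero. The map $O_\rho(F,q)$ depends linearly on $q$, and a change of representative bars only rescales its rows. The kernel of $O_\rho(E,p)$ is the space of $\rho$-symmetric motions, and so
\begin{equation}\label{eq:ranks}
\rank R(\tilde G,p)=\sum_\rho\rank O_\rho(E,p).
\end{equation}
With $p$ and $\rho$ understood, we call $F$ \emph{independent} if the rows of $O_\rho(F,p)$ are linearly independent. A \emph{circuit} is a minimal dependent set, and a \emph{motion of $F$} is an element of $\ker O_\rho(F,p)$.

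Call $p\in P$ \emph{regular} if it is injective and, for all $\rho$ and $F$, it maximises $\rank O_\rho(F,q)$ over $q\in P$.

\begin{lemma}\label{lem:regular}
If $(\tilde G,p)$ is $\Gamma$-generic, then there is a regular $p'\in P$ with $\rank O_\rho(E,p')=\rank O_\rho(E,p)$ for all $\rho$.
\end{lemma}

\begin{proof}
Each of the finitely many conditions for regularity holds outside the zero set of a non-zero polynomial on $P$, so a regular $p'$ exists. We have $\rank O_\rho(E,p')\geq\rank O_\rho(E,p)$ for all $\rho$. By \eqref{eq:ranks}, a strict inequality would contradict the genericity of $p$.
\end{proof}

\section{Necessity of the sparsity conditions}\label{sec:nec}

\begin{proposition}\label{prop:nec}
Every independent set is $\rho$-sparse.
\end{proposition}

\begin{proof}
It suffices to prove \eqref{eq:count} when $F$ is non-empty, independent and $\Delta$-balanced. Choose one piece of $\tilde F$ from each $\Gamma$-orbit of pieces, and let $L$ be the union of their images under $\Delta$. We may represent every edge of $F$ by a bar of $L$. By Lemma~\ref{lem:pieces}, the joints of $L$ in any free vertex of $F$ form a single $\Delta$-orbit. Let $Y$ be the space of fields on the joints of $L$ that satisfy \eqref{eq:sym} for all $\gamma\in\Delta$. Then $\dim Y=2|\oV(F)|+m_\Delta|V_0(F)|$.

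Fields in $X_\rho$ restrict to fields in $Y$, so the forms $B_e(p,\cdot)$, $e\in F$, are linearly independent on $Y$. They all vanish on $\cT_\rho(\Delta)$, which embeds in $Y$ because $L$ has at least two joints. Hence $|F|\leq\dim Y-l_\Delta$.
\end{proof}

\section{Motions of circuits}\label{sec:circ}

In this section $p$ is regular, $C$ is a circuit, and $\mu\in X_\rho$ is a motion of $C$. As $C$ is a circuit, there are non-zero scalars $\omega_e$ such that
\begin{equation}\label{eq:dep}
\sum_{e\in C}\omega_eB_e(p,\nu)=0\qquad\text{for all }\nu\in X_\rho,
\end{equation}
and every dependence among the rows of $C$ is a multiple of $\omega$.

Regularity is used only in the next lemma. It is a standard fact about a matrix of maximum rank in a linear space of matrices; compare \cite{Fla}. In rigidity theory it is the first-order form of Connelly's observation \cite{Con} that a self-stress of a generic framework is shared by all frameworks with the same bar lengths.

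\begin{lemma}\label{lem:perturb}
We have $\sum_{e\in C}\omega_eB_e(q,\mu)=0$ for all $q\in X_{\rho_0}$.
\end{lemma}

\begin{proof}
Taking real and imaginary parts of $q$, we may assume that $q\in P$. Write $A(q)=O_\rho(C,q)$. The image of $A(p)$ is the hyperplane $H=\{y\in\CC^C:\sum\omega_ey_e=0\}$. Choose $\nu^1,\dots,\nu^{|C|-1}\in X_\rho$ whose images form a basis of $H$. Suppose that $A(q)\mu\notin H$. Then, for small real $\varepsilon\neq0$, the vectors $A(p+\varepsilon q)\nu^i$ together with
\[
A(q)\mu=\varepsilon^{-1}A(p+\varepsilon q)\mu
\]
are linearly independent. So $A(p+\varepsilon q)$ has rank $|C|$, contradicting the regularity of $p$.
\end{proof}

Under $\mu$, each bar $e\in\tilde C$ moves by the element $S_e\in\cT$ given in \eqref{eq:S}. By \eqref{eq:sym} and the uniqueness of $S_e$,
\begin{equation}\label{eq:equiv}
S_{\gamma e}=\overline{\rho(\gamma)}\,\gamma*S_e .
\end{equation}
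The following lemma is the main step of the proof.

\begin{lemma}\label{lem:key}
The projection $\Pi(S_e)$ is the same for all bars $e\in\tilde C$.
\end{lemma}

\begin{proof}
Let $\lambda:\cT\to\CC$ be the composite of $\Pi$ with any linear form on $\cT_\rho$. For each joint $v$ put $a_v=\lambda(\mu_v)$ and $b_v=\lambda(Q_v)$, where $\mu_v$ is regarded as a translation. Since $\gamma J=\det(\gamma)J\gamma$, we have $Q_{\gamma v}=\det(\gamma)\,\gamma*Q_v$. Together with \eqref{eq:sym} and $\lambda(\gamma*S)=\rho(\gamma)\lambda(S)$, this gives
\[
a_{\gamma v}=a_v,\qquad b_{\gamma v}=\det(\gamma)\rho(\gamma)\,b_v .
\]
Given $\nu\in X_\rho$, define fields $\nu'$ and $q$ by $\nu'_v=a_v\nu_v$ and $q_v=b_vJ\nu_v$. Then $\nu'\in X_\rho$. Also $q\in X_{\rho_0}$, because $q_{\gamma v}=\det(\gamma)\,b_vJ\gamma\nu_v=\gamma q_v$.

Let $e=uv$ be a bar of $\tilde C$. By \eqref{eq:S} we have $\lambda(S_e)=a_u+h_eb_u=a_v+h_eb_v$, so
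\[
\lambda(S_e)(\nu_u-\nu_v)=(\nu'_u-\nu'_v)+h_e(b_u\nu_u-b_v\nu_v).
\]
Take the product of both sides with $p_u-p_v$. By \eqref{eq:h}, $h_e(p_u-p_v)\cdot y=(\mu_u-\mu_v)\cdot Jy$ for all $y\in\CC^2$, so we obtain
\begin{equation}\label{eq:key}
\lambda(S_e)\,B_e(p,\nu)=B_e(p,\nu')+B_e(q,\mu).
\end{equation}
Multiply by $\omega_e$ and sum over $e\in C$. The two sums on the right vanish, by \eqref{eq:dep} and Lemma~\ref{lem:perturb} respectively. As $\nu$ was arbitrary, $(\lambda(S_e)\omega_e)_{e\in C}$ is a dependence among the rows of $C$, and hence a multiple of $\omega$. So $\lambda(S_e)$ is constant on the representative bars, and by \eqref{eq:equiv} it is constant on $\tilde C$. This holds for every $\lambda$, which proves the lemma.
\end{proof}

Let $S^\circ\in\cT_\rho$ denote the common value of the $\Pi(S_e)$.

\begin{corollary}\label{cor:pieces}
Suppose that $l\geq1$, and let $K$ be a piece of $\tilde C$.
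\begin{itemize}
\item[(i)] There is an $S_K\in\cT$ such that $S_e=S_K$ for all $e\in K$.
\item[(ii)] For every fixed joint $w$ of $K$ we have $S_K(p_w)=S^\circ(p_w)$.
\end{itemize}
\end{corollary}

\begin{proof}
If $e,f\in K$ share a free joint $v$, then $S_e-S_f=(h_e-h_f)Q_v$ by \eqref{eq:S}. Applying $\Pi$ and using Lemmas~\ref{lem:key} and~\ref{lem:free}, we get $h_e=h_f$. This proves (i).

For (ii), evaluation at the fixed point $p_w$ is an equivariant map $\cT\to\CC^2$. So it sends $S^\circ=\Pi(S_K)$ to the $\rho$-component of the vector $S_K(p_w)=\mu_w$. By \eqref{eq:sym}, this component is $\mu_w$ itself.
\end{proof}

\begin{remark}
The proofs of Lemmas~\ref{lem:perturb} and~\ref{lem:key} also apply to the trivial group, where $\Pi$ is the identity. They show that every circuit $C$ is rigid, so that $|C|=2|V(C)|-2$. This is the hard direction of the Geiringer--Laman theorem.
\end{remark}

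\section{Sufficiency of the sparsity conditions}\label{sec:suff}

\subsection{The rank of a block}

\begin{proposition}\label{prop:suff}
If $p$ is regular and $l\geq1$, then every $\rho$-sparse set is independent.
\end{proposition}

\begin{proof}
We show that no circuit $C$ is $\rho$-sparse. Let $\omega$ be as in \eqref{eq:dep}, and let $M$ be the space of motions of $C$ that vanish outside the joints of $\tilde C$. By the rank-nullity theorem,
\begin{equation}\label{eq:nullity}
|C|=2|\oV(C)|+m|V_0(C)|-\dim M+1.
\end{equation}

\emph{Case 1: every piece of $\tilde C$ has at least two fixed joints.}
Let $\mu\in M$. By Corollary~\ref{cor:pieces}, each $S_K$ agrees with $S^\circ$ at two points, and so equals $S^\circ$. Thus $\mu$ agrees with an element of $\cT_\rho$ on all joints of $\tilde C$. Hence $\dim M\leq l$, and by \eqref{eq:nullity} the set $C$ violates \eqref{eq:count} for $\Delta=\Gamma$.

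\medskip
\emph{Case 2: some piece $K$ has at most one fixed joint.}
Call this joint $w$ if it exists. Let $C'\subseteq C$ be the set of orbits of bars of $K$, so that $\tilde C'$ is the union of the pieces $\gamma K$. We claim that $C'=C$.

Let $\nu\in X_\rho$. Put $t=\nu_w$ if $w$ exists, and $t=0$ otherwise; the constant field $t$ lies in $X_\rho$. Let $\nu'\in X_\rho$ equal $\nu-t$ on the free joints of $\tilde C'$ and zero elsewhere. Then $\nu'=\nu-t$ at both ends of every bar of $\tilde C'$, and $\nu'=0$ at both ends of every other bar of $\tilde C$. Therefore
\[
\sum_{e\in C'}\omega_eB_e(p,\nu)=\sum_{e\in C}\omega_eB_e(p,\nu')=0.
\]
So $C'$ is dependent, which proves the claim.

The pieces of $\tilde C$ are thus the images of $K$. They all have the same stabiliser $\Delta$, and $C$ is $\Delta$-balanced by Lemma~\ref{lem:pieces}. By Corollary~\ref{cor:pieces}(i) and \eqref{eq:equiv}, the rule $\mu\mapsto S_K$ defines an injective linear map $M\to\cT_\rho(\Delta)$.

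If $w$ does not exist, this gives $\dim M\leq l_\Delta$. If $w$ exists, the motions with $\mu_w=0$ form a subspace of $M$ of codimension at most $m$. The image of this subspace contains no non-zero translation, so $\dim M-m\leq l_\Delta-m_\Delta$. In both cases
\[
\dim M\leq l_\Delta+(m-m_\Delta)|V_0(C)|,
\]
and by \eqref{eq:nullity} the set $C$ violates \eqref{eq:count} for $\Delta$.
\end{proof}

\begin{theorem}\label{thm:block}
Let $(\tilde G,p)$ be $\Gamma$-generic, and let $\rho$ be one of the characters in \eqref{eq:table}. Then $\rank O_\rho(E,p)$ is the largest size of a $\rho$-sparse subset of $E$. In particular:
\begin{itemize}
\item[(i)] the rows of $O_\rho(E,p)$ are independent if and only if $E$ is $\rho$-sparse;
\item[(ii)] all $\rho$-symmetric motions are trivial if and only if $E$ has a $\rho$-sparse subset of size $2|\oV|+m|V_0|-l$.
\end{itemize}
\end{theorem}

\begin{proof}
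By Lemma~\ref{lem:regular}, we may compute the rank at a regular configuration. There the independent sets are exactly the $\rho$-sparse sets, by Propositions~\ref{prop:nec} and~\ref{prop:suff}. This gives the rank, and (i) follows. For (ii), the rank is at most $\dim X_\rho-l=2|\oV|+m|V_0|-l$, with equality exactly when all $\rho$-symmetric motions are trivial.
\end{proof}

If $E$ itself is $\rho$-sparse and has size $2|\oV|+m|V_0|-l$, then the rows are independent and all $\rho$-symmetric motions are trivial. In the terminology of \cite{LS}, the framework is then \emph{$\rho$-symmetrically isostatic}.

\subsection{Reflection, half-turn and three-fold rotation}

For the groups of order $2$ and $3$, the preceding observation gives Theorems~7.7 and~7.10 of \cite{LS}, and the case $k=3$ of Theorem~7.12. We can now deduce the main result of that paper \cite[Theorems~7.8, 7.11 and~7.13]{LS}.

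\begin{theorem}[La Porta and Schulze]\label{thm:main}
Let $\Gamma$ be $\cC_s$, $\cC_2$ or $\cC_3$, and let $(\tilde G,p)$ be a $\Gamma$-generic framework with gain graph $(G,\psi)$. The action on the joints need not be free. Then $(\tilde G,p)$ is infinitesimally rigid if and only if $(G,\psi)$ has
\begin{itemize}
\item[(i)] a $(2,1,3,1)$-gain-tight and a $(2,1,3,2)$-gain-tight spanning subgraph, when $\Gamma=\cC_s$;
\item[(ii)] a $(2,0,3,1)$-gain-tight and a $(2,2,3,2)$-gain-tight spanning subgraph, when $\Gamma=\cC_2$;
\item[(iii)] a $(2,0,3,1)$-gain-tight and a $(2,1,3,1)$-gain-tight spanning subgraph, when $\Gamma=\cC_3$.
\end{itemize}
\end{theorem}

\begin{proof}
The framework is infinitesimally rigid if and only if its $\rho$-symmetric motions are trivial for every $\rho$. Every character of these three groups appears in \eqref{eq:table}, and $\rho$-sparsity is $(2,m,3,l)$-gain-sparsity with the values listed there. Now apply Theorem~\ref{thm:block}(ii) to each character.
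\end{proof}

\subsection{Rotation groups of higher order}

\begin{corollary}\label{cor:higher}
Let $k\geq3$, and let $(\tilde G,p)$ be a $\cC_k$-generic framework with gain graph $(G,\psi)$.
\begin{itemize}
\item[(i)] If $(G,\psi)$ is $(2,0,3,1)$-gain-tight, then $(\tilde G,p)$ is $\rho_0$-symmetrically isostatic.
\item[(ii)] Suppose that $(G,\psi)$ is $(2,1,3,1)$-gain-tight. If $k$ is even, suppose also that $|F|\leq2|V(F)|-2$ for every non-empty $\cC_2$-balanced set $F\subseteq E$. Then $(\tilde G,p)$ is $\rho_1$- and $\rho_{k-1}$-symmetrically isostatic.
\end{itemize}
\end{corollary}

\begin{proof}
For $\rho_0$, every non-trivial subgroup $\Delta$ has $(m_\Delta,l_\Delta)=(0,1)$. For $\rho_1$ and $\rho_{k-1}$, this pair is $(1,1)$ if $|\Delta|\geq3$ and $(2,2)$ if $|\Delta|=2$. So the hypotheses say that $E$ is $\rho$-sparse of size $2|\oV|+m|V_0|-l$, and Theorem~\ref{thm:block} applies.
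\end{proof}

\begin{remark}
Theorem~7.12 of \cite{LS} states (ii) without the extra count for even $k$. That count is necessary, by Proposition~\ref{prop:nec}, and it does not follow from the others. For example, the two diagonals of a square form a $\cC_4$-symmetric framework. Its gain graph is one free vertex with a loop labelled by the half-turn, which is $(2,1,3,1)$-gain-tight. A $\rho_1$-symmetric field takes equal values at opposite corners, so every such field is a motion. These fields form a space of dimension $2$, whereas $l=1$. The omission does not affect Theorem~\ref{thm:main}.
\end{remark}

\section{Further work}\label{sec:further}

The argument needs a non-zero trivial motion of the given symmetry type. For $\cC_k$ and $\rho_j$ with $2\leq j\leq k-2$ we have $\Pi=0$, so Lemma~\ref{lem:key} gives no information. These are also the blocks for which further necessary conditions appear, such as the count for near-balanced subgraphs; see \cite[Section~5.2]{LS}. The fully symmetric block of a dihedral group likewise contains no non-zero trivial motion. It would be interesting to know whether a variant of \eqref{eq:key} can describe the circuits in these cases.

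\end{document}
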